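\documentclass[10pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{Fractional coloring of degenerate graphs and linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dhawan recently bounded the fractional chromatic number of $d$-degenerate locally $r$-colorable graphs and of $d$-degenerate $r$-uniform hypergraphs $H$ of girth at least $4$. He conjectured that the latter satisfy $\chi_f(H)\le(1+o(1))\big((r-1)\frac{d}{\log d}\big)^{\frac1{r-1}}$. We settle this conjecture for every $r$.

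For $r\ge3$ we prove the bound, which is asymptotically optimal, for all linear hypergraphs. A version with local demands holds as well. For $r=2$, where the conjecture is due to Martinsson and Steiner, we disprove it: there are $d$-degenerate triangle-free graphs with $\chi_f(G)\ge(1+c)\frac{d}{\log d}$ for an absolute constant $c>0$.

We also show that the extremal fractional chromatic number of $d$-degenerate locally $r$-colorable graphs has order $\frac{d\log(2r)}{\log d}$ for all $1\le r\le d$. When $r\to\infty$ and $r=d^{o(1)}$, we reduce the leading constant from $8$ to $1$ and show that it cannot be smaller than $1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

The fractional chromatic number $\chi_f(H)$ of a graph or hypergraph $H$ is the least real $q$ for which some random independent set contains each vertex with probability at least $1/q$. We call $H$ \emph{$d$-degenerate} if its vertices can be ordered so that each is the last vertex of at most $d$ edges. Greedy coloring gives $\chi_f(G)\le d+1$ for a $d$-degenerate graph $G$. Martinsson and Steiner~\cite{MS} improved this to $(4+o(1))\frac{d}{\log d}$ when $G$ is $K_3$-free.

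Dhawan~\cite{Dha} extended their theorem in two directions, strengthening independence bounds of Alon~\cite{Alon} and of Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi~\cite{AKPSS}. A graph is \emph{locally $r$-colorable} if every neighborhood induces an $r$-colorable graph. A hypergraph is \emph{linear} if distinct edges share at most one vertex, that is, if its girth is at least $3$.

\begin{theorem}[\cite{Dha}]\label{thm:dhawan}
The following hold for fixed $r$ as $d\to\infty$.
\begin{enumerate}
\item[(i)] Every $d$-degenerate locally $r$-colorable graph $G$ has $\chi_f(G)\le(8+o(1))\frac{d\log(2r)}{\log d}$.
\item[(ii)] Every $d$-degenerate $r$-uniform hypergraph $H$ of girth at least $4$ has
\[\chi_f(H)\le(1+o(1))\,\frac{r}{r-1}\left(r(r-1)^2\frac{d}{\log d}\right)^{\frac1{r-1}}.\]
\end{enumerate}
\end{theorem}

He proposed the following sharp form of (ii). The case $r=2$ is the upper bound conjectured by Martinsson and Steiner~\cite[Conjecture~5.2]{MS}.

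\begin{conjecture}[{\cite[Conjecture~5.3]{Dha}}]\label{conj}
For fixed $r\ge2$, every $d$-degenerate $r$-uniform hypergraph $H$ of girth at least $4$ has
\[\chi_f(H)\le(1+o(1))\left((r-1)\frac{d}{\log d}\right)^{\frac1{r-1}}.\]
\end{conjecture}

The conjectured constant has so far been reached only with restrictions on $4$-cycles or complete bipartite subgraphs. Allen, Dhawan, and Noel~\cite{ADN} obtained it for $C_4$-free graphs, and Kuang, Lin, and Wang~\cite{KLW} for $K_{t,t}$-free graphs. Dhawan, Li, Methuku, Vo, and Yuan~\cite{DLMVY} obtained it for hypergraphs of girth at least $5$, and Yu and Zhang~\cite{YZ} for linear hypergraphs without $4$-cycles. Under the hypothesis of the conjecture itself, the best known leading constants are $2.85$ for $r=2$~\cite{KLW} and $\frac r{r-1}(r(r-1))^{\frac1{r-1}}$ for $r\ge3$~\cite{YZ}.

Our first result proves Conjecture~\ref{conj} for all $r\ge3$, and it permits both triangles and $4$-cycles. For large $d$, let
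\[f_r(d):=\left(\frac{\log d-14(r-1)\log\log d}{(r-1)\,d}\right)^{\frac1{r-1}}.\]

\begin{theorem}\label{thm:linear}
For each $r\ge3$ there is $d_0$ such that, for $d\ge d_0$, every $d$-degenerate $r$-uniform linear hypergraph $H$ satisfies
\[\chi_f(H)\le\frac1{f_r(d)}=(1+o(1))\left((r-1)\frac{d}{\log d}\right)^{\frac1{r-1}}.\]
A random independent set witnessing this bound can be sampled in polynomial time.
\end{theorem}

The leading constant is optimal: by~\cite{DLMVY}, there are $d$-degenerate $r$-uniform hypergraphs of arbitrarily large girth with $\chi_f(H)\ge(1-o(1))\big((r-1)\frac d{\log d}\big)^{\frac1{r-1}}$. Our second result shows that the remaining case of Conjecture~\ref{conj} is false.

\begin{theorem}\label{thm:counter}
There is an absolute constant $c>0$ such that, for every sufficiently large $d$, some $d$-degenerate $K_3$-free graph $G$ has $\chi_f(G)\ge(1+c)\frac d{\log d}$.
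\end{theorem}

These graphs have large codegrees, and this is unavoidable. The proof of Theorem~\ref{thm:linear} also gives $\chi_f(G)\le1/f_2(d)$ for $d$-degenerate graphs in which any two vertices have at most $d/(\log d)^9$ common neighbors; see Proposition~\ref{prop:linear}. This is a fractional, degenerate analogue of the independence bound of Campos, Jenssen, Michelen, and Sahasrabudhe~\cite{CJMS}.

Our third result concerns Theorem~\ref{thm:dhawan}(i). We show that the factor $\log r$ is necessary, and we determine the leading constant for large $r$ up to a factor of $2$.

\begin{theorem}\label{thm:local}
For each $\eps>0$ there are $r_0$ and $C$ such that the following hold whenever $r\ge r_0$ and $d\ge r^C$.
\begin{enumerate}
\item[(i)] Every $d$-degenerate locally $r$-colorable graph $G$ has $\chi_f(G)\le(1+\eps)\frac{d\log r}{\log d}$.
\item[(ii)] Some $d$-degenerate locally $r$-colorable graph $G$ has $\chi_f(G)\ge\left(\frac12-\eps\right)\frac{d\log r}{\log d}$.
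\end{enumerate}
\end{theorem}

Let $F(d,r)$ be the supremum of $\chi_f(G)$ over $d$-degenerate locally $r$-colorable graphs. It is nondecreasing in $r$ and at most $d+1$, and $F(d,1)=\Omega(d/\log d)$. Hence Theorem~\ref{thm:local} gives
\[F(d,r)=\Theta\left(\frac{d\log(2r)}{\log d}\right)\qquad\text{for all }d\ge2\text{ and }1\le r\le d,\]
with absolute implied constants. The closest earlier lower bound is due to Brada\v{c}, Fox, Steiner, Sudakov, and Zhang~\cite{BFSSZ}, who constructed $d$-degenerate $K_4$-free graphs with $\chi_f(G)=\Omega(d/\log\log d)$.

\subsection{Fractional coloring with local demands}

In the framework of Kelly and Postle~\cite{KP}, the required inclusion probability may vary with the vertex. Theorem~\ref{thm:linear} has a version of this kind. It extends to all linear hypergraphs the asymptotic bounds proved in~\cite{DLMVY,YZ} in the absence of $4$-cycles.

\begin{theorem}\label{thm:demands}
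For each $r\ge3$ there is $d_0$ such that every $r$-uniform linear hypergraph has a random independent set $I$, which can be sampled in polynomial time, with $\Pr[v\in I]\ge f_r(\deg(v)+d_0)$ for every vertex $v$.
\end{theorem}

For $d_0$ large, $f_r$ is convex on $[d_0,\infty)$. Jensen's inequality therefore yields the following.

\begin{corollary}\label{cor:alpha}
For fixed $r\ge3$, every $n$-vertex $r$-uniform linear hypergraph $H$ of average degree $d$ has
\[\alpha(H)\ge(1-o_d(1))\,n\left(\frac{\log d}{(r-1)\,d}\right)^{\frac1{r-1}}.\]
\end{corollary}

This bound was known for girth at least $5$~\cite{DMV,YZ2}. Earlier bounds for arbitrary linear hypergraphs use the subsampling argument of Duke, Lefmann, and R\"odl~\cite{DLR}, which loses a constant factor. In~\cite{DMV}, for example, the loss is $\big(\frac{r-2}{4r-5}\big)^{\frac1{r-1}}$.

\subsection{Notation and terminology}

Logarithms are natural, $[n]:=\{1,\dots,n\}$, and $x_+:=\max\{x,0\}$. We identify an ordered vertex set with $[n]$. For a vertex $v$, let $\cL(v)$ be the family of sets $e\setminus\{v\}$, where $e$ ranges over the edges whose last vertex is $v$. The union of these sets is the set $N_L(v)$ of \emph{left-neighbors} of $v$, and $N_R(a):=\{v:a\in N_L(v)\}$.

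A random independent set is \emph{$p$-uniform} if it contains each vertex with probability exactly $p$. One exists whenever $p\le1/\chi_f$, since we may discard vertices at random.

\subsection{Proof overview}

\subsubsection*{Triangle-free graphs}
We build a graph in which any fractional coloring of weight $(1+o(1))d/\log d$ is rigid. Let $A$ be an independent set that the random independent set $I$ misses with probability about $1/2$. Common neighbors of $A$ can enter $I$ only on this event, and an entropy inequality shows that they must use it evenly. Two further layers transfer this behavior to vertices that are \emph{not} adjacent to $A$. These vertices and $A$ together form an independent set that meets $I$ unusually often. A vertex joined to many such sets is then almost never in $I$.

\subsubsection*{Locally $r$-colorable graphs}
For the upper bound we use the procedure of~\cite{Dha}, in which an activated vertex may multiply the weights of one color class of its neighborhood. Our change is to replace the factor $2r$ by a heavy-tailed random factor. The total weight of a left-neighborhood then rarely rises much above its mean, which removes the loss from Markov's inequality. For the lower bound, the tools of the triangle-free construction produce a complete multipartite graph whose parts meet $I$ on disjoint events.

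\subsubsection*{Linear hypergraphs}
We use the sampling rule of Martinsson and Steiner~\cite{MS}. As in~\cite{DLMVY,YZ}, an edge affects its last vertex only through its penultimate vertex. Two weights are correlated only to the extent that they are affected by the same vertices. The new step is to discard a vertex whenever two of its left-neighbors have a large overlap of this kind. If $u$ is kept, we can then bound high moments of sums over $\cL(u)$. Together with linearity, these bounds show that $u$ itself is very unlikely to have a large overlap with any given later vertex. The argument has no induction along the ordering, so errors do not accumulate.

\subsection*{Structure of the paper}
Section~\ref{sec:K3} develops two tools for lower bounds and proves Theorem~\ref{thm:counter}. Section~\ref{sec:local} proves Theorem~\ref{thm:local}. Section~\ref{sec:linear}, which can be read independently, proves Theorems~\ref{thm:linear} and~\ref{thm:demands}. Section~\ref{sec:end} lists what remains open.

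\section{$K_3$-free graphs: proof of Theorem~\ref{thm:counter}}\label{sec:K3}

Let $d$ be a large integer and $L:=\log d$. Call a random vertex \emph{diffuse} if it takes each value with probability at most $d^{-10}$. In a $d$-degenerate graph, two independent diffuse vertices are adjacent with probability at most $2d^{-9}$, since one would have to be a left-neighbor of the other.

For a vertex set $U$, put $U^\circ:=U$ if $U$ is an independent set and $U^\circ:=\emptyset$ otherwise. If $U$ consists of at most $d$ random vertices, any two of which are adjacent with probability at most $2d^{-9}$, then
\begin{equation}\label{eq:clean}
\Pr[U^\circ\ne U]\le d^{-7}.
\end{equation}

The first tool attaches a new random vertex to a given random set. It spends the unused degree on preventing any independent set from containing too many of the new vertices. The layered construction is of Zykov type~\cite{Zyk}; related layered constructions appear in~\cite{ADN,BFSSZ}.

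\begin{lemma}\label{lem:attach}
Let $G$ be a $d$-degenerate graph and $m\in[d]$. Let $N$ be a random subset of $V(G)$ with $|N|\le d-m$ and $\Pr[z\in N]\le d^{-9}$ for every vertex $z$. Then $G$ is an induced subgraph of a $d$-degenerate graph $G'$ that has a random vertex $u\notin V(G)$, generated from $N$ and fresh randomness, with the following properties.
\begin{enumerate}
\item[(a)] The neighborhood in $V(G)$ of each new vertex is a possible value of $N$, and no triangle contains two new vertices.
\item[(b)] The neighborhood of $u$ in $V(G)$ is $N$, and $u$ is diffuse conditionally on $N$.
\item[(c)] Every fixed independent set $I$ of $G'$ satisfies
\[m\Pr[u\in I]\le\log\big(1+d\Pr[N\cap I=\emptyset]\big)+3.\]
\end{enumerate}
\end{lemma}

\begin{proof}
We add layers $V_1,\dots,V_m$. The layer $V_j$ has one vertex for each tuple $(M,z_1,\dots,z_{j-1},c)$, where $M$ is a possible value of $N$, $z_i\in V_i$, and $c\in[d^{10}]$. Join this vertex to $M$. Join it also to $z_1,\dots,z_{j-1}$, provided that these are pairwise nonadjacent and none has a neighbor in $M$. Each new vertex has at most $d$ earlier neighbors, and (a) follows by considering the last vertex of a triangle.

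Define $u_j\in V_j$ recursively by taking $M=N$, letting the $z_i$ be fresh independent copies of the $u_i$, and choosing $c$ uniformly. Let $u:=u_j$ for a uniformly random $j\in[m]$. Then (b) holds.

The proviso fails for $u_j$ with probability at most $2d^{-7}$. This follows from~\eqref{eq:clean} and the fact that the $z_i$ have at most $d^2$ neighbors in $V(G)$ in total. Write $\beta:=\Pr[N\cap I=\emptyset]$, $q_j:=\Pr[u_j\in I]$, and $S_j:=q_1+\dots+q_j$. Then
\[q_j\le\beta\prod_{i<j}(1-q_i)+2d^{-7}\le\beta e^{-S_{j-1}}+2d^{-7}.\]
The indices $j$ with $S_{j-1}\le\log(1+d\beta)$ contribute at most $\log(1+d\beta)+1$ to $S_m$. Every other index has $q_j\le2/d$. Since $S_m=m\Pr[u\in I]$, this proves (c).
\end{proof}

The second tool is a standard consequence of the superadditivity of relative entropy. We use the convention $0\log0=0$.

\begin{lemma}\label{lem:entropy}
Let $A_1,\dots,A_k$ be independent finite-valued random variables, and let $\mathcal E$ be an event of probability $q>0$. Choose $i\in[k]$ uniformly and independently, and put $\kappa:=(i,A_i)$ and $q_\kappa:=\Pr[\mathcal E\mid\kappa]$. Then
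\[\E\big[q_\kappa\log(q_\kappa/q)\big]\le\frac{q\log(1/q)}k.\]
\end{lemma}

\begin{proof}
Let $\mu=\prod_i\mu_i$ be the law of $(A_1,\dots,A_k)$, and let $\nu$ be its law given $\mathcal E$, with marginals $\nu_i$. The left side equals $\frac qk\sum_iD(\nu_i\|\mu_i)$. Since $\nu\le\mu/q$, we have
\[\sum_iD(\nu_i\|\mu_i)=D(\nu\|\mu)-D\Big(\nu\,\Big\|\prod_i\nu_i\Big)\le\log(1/q).\qedhere\]
\end{proof}

Suppose that Theorem~\ref{thm:counter} is false. Then there are infinitely many $d$, and numbers $\eps=\eps(d)\to0$, such that every $d$-degenerate $K_3$-free graph has a $p$-uniform random independent set with $p:=(1-\eps)L/d$. We may assume that $\eps\ge1/L$. All limits below are taken along these $d$.

Put $s:=\lceil(d\log2)/L\rceil$. Starting from the graph with no vertices, we apply Lemma~\ref{lem:attach} in five stages. Stage $j$ produces a random vertex $u_j$.

\begin{description}
\item[Stage 0] Use $N=\emptyset$ and $m=d$.
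\item[Stage 1] Let $k:=\lfloor(1-\sqrt\eps)d/s\rfloor$. Choose $A_1,\dots,A_k$ independently, each consisting of $s$ independent copies of $u_0$. Use $N=(A_1\cup\dots\cup A_k)^\circ$ and $m=d-ks$. Define $\kappa=(i,A_i)$ as in Lemma~\ref{lem:entropy}, and write $A:=A_i$.
\item[Stages $j=2,3$] For each possible value of $\kappa$, let $U$ consist of $\lfloor d/2\rfloor$ independent samples from the law of $u_{j-1}$ given that value. Apply the lemma with $N=U^\circ$ and $m=\lceil d/2\rceil$. These applications define the law of $u_j$ given $\kappa$.
\item[Stage 4] Let $C$ consist of $A$ and $s$ independent samples from the law of $u_3$ given $\kappa$. Let $U$ be the union of $k':=\lfloor3d/(8s)\rfloor$ independent copies of $C$, each with its own $\kappa$. Use $N=U^\circ$ and $m=\lfloor d/4\rfloor$.
\end{description}

In every application, $N$ is contained in a set of at most $d-m$ diffuse vertices, so the hypotheses of the lemma hold. Every $N$ is an independent set, so the final graph $G$ is $K_3$-free by (a). Moreover, \eqref{eq:clean} applies in every stage. In Stage~4 this is because any two of the sampled vertices fall into one of three cases: they are independent and diffuse; they are independent and diffuse given $\kappa$; or they come from Stages~0 and~3, between which there are no edges.

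Let $I$ be a $p$-uniform random independent set of $G$, independent of all the random choices above. Define the normalized densities
\[x_j:=\frac dL\Pr[u_j\in I\mid I]\quad(j=0,1,4),\qquad y_j:=\frac dL\Pr[u_j\in I\mid I,\kappa]\quad(j=1,2,3).\]
Each has expectation $1-\eps$. Consider one application of Lemma~\ref{lem:attach}, with $N=U^\circ$, and suppose that $\Pr[U\cap I=\emptyset\mid I]\le d^{-z}$. By (c) and~\eqref{eq:clean}, its output $u$ satisfies
\begin{equation}\label{eq:gate}
\frac md\cdot\frac dL\Pr[u\in I\mid I]\le\frac{\log(2+d^{1-z})+3}L\le(1-z)_++\frac5L.
\end{equation}
We will also use the identity
\begin{equation}\label{eq:squeeze}
\E|X-X'|=2\E(X-X')_++\E X'-\E X.
\end{equation}
Let $B$ be the event $A\cap I=\emptyset$.

\begin{claim}\label{cl:x}
We have $x_0\to1$, $x_1\to1$, and $\Pr[B\mid I]\to1/2$ in probability.
\end{claim}

\begin{proof}
Taking $z=0$ in~\eqref{eq:gate} gives $x_0\le1+5\eps$. Since $\E x_0=1-\eps$, it follows that $\E(1-x_0)_+\le6\eps$. In Stage~1, write $\mu:=m/d\ge\sqrt\eps$. We may take $z=(1-\mu)x_0$, and so
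\[\mu x_1\le\mu+(1-x_0)_++5\eps.\]
Thus $\E(x_1-1)_+\le11\sqrt\eps$. By~\eqref{eq:squeeze}, both $x_0$ and $x_1$ tend to $1$ in mean. Finally, $\Pr[B\mid I]=(1-x_0L/d)^s$.
\end{proof}

\begin{claim}\label{cl:y1}
We have $y_1-2\cdot\one_B\to0$ in probability.
\end{claim}

\begin{proof}
By Claim~\ref{cl:x}, we may condition on an outcome of $I$ for which $x_1=1+o(1)$ and $\Pr[B\mid I]=1/2+o(1)$. Expectations in this proof are over $\kappa$. Apply Lemma~\ref{lem:entropy} to the event $u_1\in I$. Here $q=x_1L/d$ and $k=(1+o(1))L/\log2$, so $\E[y_1\log(y_1/x_1)]\le\log2+o(1)$. As $\E y_1=x_1$, this gives
\[\E[y_1\log(y_1/2)]\le o(1).\]
If $B$ fails and $u_1\in I$, then $N\ne A_1\cup\dots\cup A_k$. Hence $\E[y_1\one_{B^c}]\le d^{-6}$ by~\eqref{eq:clean}. Since $y\log(y/2)\ge-2\sqrt y$ for $y\ge0$, the event $B^c$ contributes at least $-2d^{-3}$ to the expectation displayed above. Therefore
\[\E\big[\one_B\,(y_1\log(y_1/2)-y_1+2)\big]\le-x_1+2\Pr[B\mid I]+o(1)=o(1).\]
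The function $y\log(y/2)-y+2$ is nonnegative and convex, and it vanishes only at $y=2$. Together with $\E[y_1\one_{B^c}]\le d^{-6}$, this proves the claim.
\end{proof}

\begin{claim}\label{cl:y3}
We have $\E|y_2-2\cdot\one_{B^c}|\to0$ and $\E|y_3-2\cdot\one_B|\to0$.
\end{claim}

\begin{proof}
In Stage $j\in\{2,3\}$ we may take $z=y_{j-1}\lfloor d/2\rfloor/d$ in~\eqref{eq:gate}. This gives
\[y_j\le(2-y_{j-1})_++O(1/L).\]
By Claim~\ref{cl:y1} and boundedness, $(2-y_1)_+-2\cdot\one_{B^c}\to0$ in mean. Hence $\E(y_2-2\cdot\one_{B^c})_+\to0$. Both $\E y_2$ and $2\Pr[B^c]$ tend to $1$, so~\eqref{eq:squeeze} gives the first assertion. The second follows from the first in the same way.
\end{proof}

By Claims~\ref{cl:x} and~\ref{cl:y3},
\[\Pr[C\cap I=\emptyset\mid I]=\E\big[\one_B(1-y_3L/d)^s\mid I\big]\le\E\big[\one_B2^{-y_3}\mid I\big]\longrightarrow\frac18\]
in probability. Since $8^{-k'}=d^{-9/8+o(1)}$, with probability $1-o(1)$ we may take $z=1$ in Stage~4, and then~\eqref{eq:gate} gives $x_4=O(1/L)$. We may always take $z=0$, which gives $x_4\le5$. Thus $\E x_4\to0$. This contradicts $\E x_4=1-\eps$ and proves Theorem~\ref{thm:counter}.\qed

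\section{Locally $r$-colorable graphs: proof of Theorem~\ref{thm:local}}\label{sec:local}

We continue to write $L:=\log d$.

\subsection{The upper bound}

Part (i) of Theorem~\ref{thm:local} follows from the next proposition by taking $\gamma$ small, since $\gamma^\gamma\to1$ as $\gamma\to0$.

\begin{proposition}\label{prop:upper}
Let $0<\gamma<1/10$, $\log r\ge\gamma^{-2}$, and $L\ge\gamma^{-3}\log r$. Every $d$-degenerate locally $r$-colorable graph has a random independent set $I$ such that, for every vertex $v$,
\[\Pr[v\in I]\ge\frac{(1-\gamma)(1-2\gamma)(\gamma^\gamma-4\gamma)}{(1+\gamma)^2}\cdot\frac{L}{d\log r}.\]
\end{proposition}

Put
\[h:=\log r+\frac1\gamma\le(1+\gamma)\log r,\qquad b:=\frac{(1-2\gamma)L}h,\qquad p:=\frac{(1-\gamma)b}d.\]
We write $w_a(v)$ for the weight of $v$ after step $a$ of the following procedure.

\begin{algo}[Sampling in locally $r$-colorable graphs]\leavevmode

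\noindent\textbf{Input:} A graph on $[n]$ in degeneracy order, and a proper $r$-coloring of each $N_R(a)$.

\noindent\textbf{Output:} An independent set $I$.
\begin{enumerate}
\item \textbf{Initialize:} Let $I=\emptyset$, and give every vertex weight $p$.
\item \textbf{Iterate:} For $a=1,\dots,n$, activate $a$ with probability $x_a:=w_{a-1}(a)\one\{w_{a-1}(a)\le1\}$. If $a$ is not activated, change nothing. Otherwise do one of the following.
\begin{enumerate}
\item With probability $1/(1+\gamma)$, add $a$ to $I$ and set all weights in $N_R(a)$ to $0$.
\item With probability $\gamma/(1+\gamma)$, choose a uniform color $c\in[r]$ and, independently, a real $K\ge r$ with $\Pr[K>z]=(r/z)^{1+\gamma}$ for $z\ge r$. In $N_R(a)$, multiply the weights of the vertices of color $c$ by $K$ and set all other weights to $0$.
\end{enumerate}
\end{enumerate}
\end{algo}

A weight that becomes $0$ stays $0$, so $I$ is independent. Given that $a$ is activated, let $\xi_c$ be the factor applied to color $c$. At most one $\xi_c$ is nonzero. Apart from its atom at $0$, each $\xi_c$ has density $\gamma r^\gamma z^{-2-\gamma}$ on $[r,\infty)$. Hence $\E\xi_c=1$, and every weight is a martingale. The law of $K$ was chosen for the following inequality, which is modeled on the exit probabilities of stable processes with one-sided jumps.

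\begin{lemma}\label{lem:pareto}
If $\theta_1,\dots,\theta_r\ge0$ and $\sum_c\theta_c\le1$, then $\E\big(1-\sum_c\theta_c\xi_c\big)_+^\gamma\ge\big(1-\sum_c\theta_c\big)^\gamma$.
\end{lemma}

\begin{proof}
Let $g(x):=1-(1-x)_+^\gamma-\gamma x$. For $y>0$ we have
\[\int_y^\infty g(x)x^{-2-\gamma}\,dx=\frac{1-(1+\gamma)y-(1-y)_+^{1+\gamma}}{(1+\gamma)y^{1+\gamma}}\le0.\]
The equality is checked by differentiation, as both sides vanish at infinity, and the inequality is Bernoulli's. Since $g(0)=0$, a change of variables gives $\E g(\theta_c\xi_c)\le0$. At most one $\xi_c$ is nonzero, so
\[\E\Big(1-\sum_c\theta_c\xi_c\Big)_+^\gamma=1-\gamma\sum_c\theta_c-\sum_c\E g(\theta_c\xi_c)\ge1-\gamma\sum_c\theta_c\ge\Big(1-\sum_c\theta_c\Big)^\gamma.\qedhere\]
\end{proof}

Fix a vertex $v$. As in~\cite{MS,KLW}, let $\Q$ be the law of the first $v-1$ steps reweighted by the density $w_{v-1}(v)/p$. Then
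\begin{equation}\label{eq:tilt}
\Pr[v\in I]=\frac{\E x_v}{1+\gamma}=\frac p{1+\gamma}\,\Q[w_{v-1}(v)\le1].
\end{equation}
Under $\Q$, the transition at step $a$ is reweighted by $w_a(v)/w_{a-1}(v)$. Thus the steps $a\notin N_L(v)$ keep their transition laws. A vertex $a\in N_L(v)$ is still activated with probability $x_a$. When it is activated, option (b) occurs with the color of $v$, and $\log(K/r)$ is exponential with mean $1/\gamma$. In that case $\log K$ has mean $h$ and second moment $h^2+\gamma^{-2}\le2h^2$.

Let $Y_a:=\sum_{u\in N_L(v)}w_a(u)$.

\begin{lemma}\label{lem:load}
We have $\Q[Y_{v-1}<b]\ge\gamma^\gamma$.
\end{lemma}

\begin{proof}
We show that $(1-Y_a/b)_+^\gamma$ is a submartingale under $\Q$. It is enough to consider a step at which $Y_{a-1}<b$ and $a$ is activated.

If $a\in N_L(v)$, every vertex of $N_L(v)\cap N_R(a)$ is adjacent to $v$, so its color in $N_R(a)$ differs from that of $v$. Its weight is therefore set to $0$, and $Y_a\le Y_{a-1}$.

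If $a\notin N_L(v)$, let $y_c$ be the total weight of the vertices of color $c$ in $N_L(v)\cap N_R(a)$ before the step. Lemma~\ref{lem:pareto}, with $\theta_c:=y_c/(b-Y_{a-1}+\sum_{c'}y_{c'})$, is then the required inequality.

Since $Y_0\le dp=(1-\gamma)b$, we obtain $\Q[Y_{v-1}<b]\ge\E_\Q(1-Y_{v-1}/b)_+^\gamma\ge\gamma^\gamma$.
\end{proof}

For $a\in N_L(v)$, let $\sigma_a$ be the sum of $x_u$ over all $u\in N_L(v)$ with $u\le a$. This is determined before step $a$. Hence
\[S:=\sum_{a\in N_L(v)}\one\{\sigma_a\le b\}\left(\log\frac{w_a(v)}{w_{a-1}(v)}-hx_a\right)\]
is a sum of martingale differences under $\Q$, and $\E_\Q S^2\le2h^2b\le2hL$. Chebyshev's inequality gives $\Q[S>\gamma L]\le2h/(\gamma^2L)\le4\gamma$.

The weight of a processed vertex never changes, so $\sigma_a\le Y_{v-1}$ for all $a\in N_L(v)$. Also $\log p\le\log L-L\le-(1-\gamma)L$. Thus, if $Y_{v-1}<b$ and $S\le\gamma L$, then
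\[\log w_{v-1}(v)\le\log p+hb+S\le0.\]
By Lemma~\ref{lem:load}, this has $\Q$-probability at least $\gamma^\gamma-4\gamma$. Substituting into~\eqref{eq:tilt} proves Proposition~\ref{prop:upper}.\qed

\subsection{The lower bound}

Let $0<\eps<1/20$, let $r$ be large in terms of $\eps$, and let $d\ge r^{1/\eps}$. Put
\[\ell:=\log r,\qquad D:=\frac{d\ell}L,\qquad s:=\lceil D/r\rceil,\qquad J:=\lfloor D/s\rfloor,\qquad m:=\lceil\eps d\rceil.\]
Then $r\le D\le\eps d$, $s\le2D/r\le\eps D$, and $J\le r$.

\begin{proposition}\label{prop:lower}
For each $0\le j\le J$ there are a $d$-degenerate graph $G_j$, a labeling of its vertices by $[j]$, and a random set $C_j\subseteq V(G_j)$ of size at most $js$, with the following properties.
\begin{enumerate}
\item[(a)] Every triangle has three distinct labels, and adjacent vertices of $C_j$ have distinct labels.
\item[(b)] If $p\ge1/d$ and $I$ is a $p$-uniform random independent set of $G_j$, chosen independently of $C_j$, then
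\[\Pr[C_j\cap I\ne\emptyset]\ge sp\sum_{i=1}^j\left(1-\frac{is}D-7\eps\right).\]
\end{enumerate}
\end{proposition}

This implies Theorem~\ref{thm:local}(ii). By (a), the labels properly color every neighborhood, so $G_J$ is locally $r$-colorable. If $\chi_f(G_J)>d$, we are done. Otherwise apply (b) with $p=1/\chi_f(G_J)$. Since a probability is at most $1$,
\[\chi_f(G_J)\ge Js\left(1-\frac{(J+1)s}{2D}-7\eps\right)\ge\left(\frac12-9\eps\right)D,\]
and it remains only to rescale $\eps$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $G_0$ and $C_0$ be empty. For $j\ge1$, put
\[k:=\left\lfloor\frac{d-m}{js}\right\rfloor\ge\frac{(1-3\eps)d}{js}.\]
Take the disjoint union of $k$ groups of $d^9$ copies of $G_{j-1}$. Independently for each $i\in[k]$, choose a uniformly random member of the $i$-th group, and let $A_i$ be a sample of $C_{j-1}$ in it. Apply Lemma~\ref{lem:attach} with $N=A_1\cup\dots\cup A_k$ to obtain $G_j$ and $u$. Give the new vertices the label $j$.

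Let $\kappa=(i,A_i)$ be as in Lemma~\ref{lem:entropy}. Let $U$ consist of $s$ independent samples from the law of $u$ given $\kappa$, and put $C_j:=A_i\cup U^\circ$. Property (a) follows by induction from Lemma~\ref{lem:attach}(a).

Every vertex of $U$ is adjacent to all of $A_i$, so no independent set meets both $A_i$ and $U$. A $p$-uniform set restricts to a $p$-uniform set on each copy of $G_{j-1}$. By induction, (b) therefore reduces to
\begin{equation}\label{eq:increment}
\Pr[U^\circ\cap I\ne\emptyset]\ge sp\,(1-js/D-7\eps).
\end{equation}

First fix $I$, and write $q:=\Pr[u\in I]$ and $q_\kappa:=\Pr[u\in I\mid\kappa]$. Suppose that $q>0$. Lemma~\ref{lem:attach}(c) gives $q\le2L/(\eps d)$, and so $sq\le4\ell/(\eps r)$. As $r$ is large, $q_\kappa>\eps/s$ implies $\log(q_\kappa/q)\ge(1-\eps)\ell$. We always have $q_\kappa\log(q_\kappa/q)\ge-q$, so Lemma~\ref{lem:entropy} yields
\[(1-\eps)\ell\;\E\big[q_\kappa\one\{q_\kappa>\eps/s\}\big]\le\frac{q\log(1/q)}k+q.\]
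For $0\le x\le\eps/s$ we have $1-(1-x)^s\ge(1-\eps)sx$. It follows that
\[\Pr[U\cap I\ne\emptyset]\ge s\left((1-\eps)q-\frac{q\log(1/q)}{k\ell}-\frac q\ell\right),\]
and this also holds when $q=0$.

Now average over $I$. We have $\E q=p$, and concavity gives $\E[q\log(1/q)]\le p\log(1/p)\le pL$. Moreover, $L/(k\ell)\le js/D+4\eps$ and $1/\ell\le\eps$. Finally, $\Pr[U^\circ\ne U]\le d^{-7}\le\eps sp$ by~\eqref{eq:clean}. These estimates give~\eqref{eq:increment}.
\end{proof}

\section{Linear hypergraphs: proofs of Theorems~\ref{thm:linear} and~\ref{thm:demands}}\label{sec:linear}

Both theorems follow from one statement about ordered hypergraphs.

\begin{proposition}\label{prop:linear}
For each $r\ge2$ there is $d_0$ with the following property. Let $H$ be an $r$-uniform linear hypergraph on $[n]$, and let $d_1\ge\dots\ge d_n\ge d_0$ satisfy $|\cL(v)|\le d_v$ for all $v$. If $r=2$, assume also that $|N_L(u)\cap N_L(v)|\le d_u/(\log d_u)^9$ whenever $u<v$. Then one can sample in polynomial time an independent set $I$ with $\Pr[v\in I]\ge f_r(d_v)$ for every $v$.
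\end{proposition}

For Theorem~\ref{thm:linear}, use a degeneracy ordering and $d_v=d$. For Theorem~\ref{thm:demands}, order the vertices by nonincreasing degree and use $d_v=\deg(v)+d_0$.

Put $k:=r-1$ and $L_v:=\log d_v$, and define
\[\lambda_v:=\frac{L_v}k-13\log L_v,\quad p_v:=\left(\frac{\lambda_v}{d_v}\right)^{1/k},\quad\tau_v:=L_v^{-11},\quad\delta_v:=L_v^{-7},\quad t_v:=\lceil L_v^3\rceil.\]
For $d_0$ large, the numbers $p_v$, $\tau_v$, and $\delta_v$ are nondecreasing in $v$, and
\begin{equation}\label{eq:params}
p_ve^{\lambda_v+1}\le\tau_v,\qquad\delta_v(kt_v)^2\le1,\qquad t_v\tau_v\le2L_v^{-8},\qquad\lambda_v+2\le L_v.
\end{equation}
By linearity, the members of $\cL(v)$ are pairwise disjoint $k$-sets. For such a set $f$, write $f^-:=f\setminus\{\max f\}$. The algorithm gives each vertex $a$ a single weight $w_a$, and we write $w(T):=\sum_{a\in T}w_a$.

\begin{algo}[Sampling in linear hypergraphs]\leavevmode

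\noindent\textbf{Input:} A hypergraph $H$ and numbers $d_v$ as in Proposition~\ref{prop:linear}.

\noindent\textbf{Output:} An independent set $I$.
\begin{enumerate}
\item \textbf{Initialize:} Let $I=\emptyset$.
\item \textbf{Iterate:} For $v=1,\dots,n$, perform these steps.
\begin{enumerate}
\item Let $T_v:=\{\max f: f\in\cL(v),\ f^-\subseteq I\}$.
\item Let $R_v$ be the event that $w(T_u\cap T_{u'})\le\delta_v$ for all distinct $u,u'\in N_L(v)$ with $w_u,w_{u'}>0$.
\item If $R_v$ holds, $T_v\cap I=\emptyset$, and $w(T_v)\le\lambda_v+1$, set $w_v:=p_ve^{w(T_v)}$. Otherwise set $w_v:=0$.
\item Add $v$ to $I$ with probability $1-e^{-w_v}$.
\end{enumerate}
\end{enumerate}
\end{algo}

The algorithm uses polynomially many arithmetic operations. If some $f\in\cL(v)$ is contained in $I$, then $\max f\in T_v\cap I$ and $w_v=0$. Hence $I$ is independent. By~\eqref{eq:params}, we always have $w_v\le\tau_v$. For any $a<v$, both $w_a$ and the event $a\in T_v$ are determined by the steps before $a$.

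We first show that, on $R_v$, a small set of left-neighbors of $v$ has almost no positive correlation.

\begin{lemma}\label{lem:product}
For fixed sets $S\subseteq B\subseteq N_L(v)$ and $W\subseteq[v-1]\setminus B$,
\[\E\Big[\one_{R_v}\,\one\{S\cup W\subseteq I\}\prod_{b\in B\setminus S}w_b\Big]\le e^{\delta_v|B|^2}p_v^{|B|}\tau_v^{|W|}.\]
\end{lemma}

\begin{proof}
Let $T:=\bigcup_{b\in B}T_b$. For $a<v$, define
\[\xi_a':=\begin{cases}\one\{a\in I\}/w_a&\text{if }a\in S\cup W,\\1&\text{otherwise,}\end{cases}\qquad\xi_a'':=\begin{cases}\one\{a\notin I\}e^{w_a}&\text{if }a\in T,\\1&\text{otherwise,}\end{cases}\]
where $0/0:=0$. Given the steps before $a$, the expectation of $\xi_a'\xi_a''$ is $1$, $(1-e^{-w_a})/w_a$, or $0$. Hence $\Xi:=\prod_{a<v}\xi_a'\xi_a''$ satisfies $\E\Xi\le1$.

Let $\Pi$ be the random variable in the statement, and consider an outcome with $\Pi\ne0$. Then $w_a>0$ for every $a\in B\cup W$. In particular $T\cap I=\emptyset$, and so $\Xi=e^{w(T)}\prod_{a\in S\cup W}w_a^{-1}$. Since $R_v$ holds,
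\[\sum_{b\in B}w(T_b)\le w(T)+\sum_{\substack{b,b'\in B\\b<b'}}w(T_b\cap T_{b'})\le w(T)+\delta_v|B|^2.\]
Using $w_b=p_be^{w(T_b)}$ for $b\in B$ and $w_a\le\tau_v$ for $a\in W$, we get
\[\Pi=\prod_{b\in B}w_b\prod_{a\in W}w_a\prod_{a\in S\cup W}w_a^{-1}\le e^{\delta_v|B|^2}p_v^{|B|}\tau_v^{|W|}\,\Xi.\]
The lemma follows by taking expectations.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $j\in\{0,1\}$. Let $f_1,\dots,f_m\in\cL(v)$, and let $W_1,\dots,W_m\subseteq[v-1]$ be sets of size $j$. Suppose that these $2m$ sets are pairwise disjoint, and put
\[Y:=\sum_{i=1}^m\one\{f_i^-\cup W_i\subseteq I\}\,w_{\max f_i}.\]
Then $\E[\one_{R_v}Y^{t_v}]\le e\,\big(mp_v^k\tau_v^j+2L_v^{-8}\big)^{t_v}$.
\end{lemma}

\begin{proof}
Write $t:=t_v$ and $\mu:=p_v^k\tau_v^j$, and expand $Y^t$ as a sum over sequences in $[m]^t$. Consider a sequence with $h$ distinct entries. Bound each of its $t-h$ repeated factors by $\tau_v$. To the remaining factors apply Lemma~\ref{lem:product}, taking $B$, $S$, and $W$ to be the unions of the corresponding sets $f_i$, $f_i^-$, and $W_i$. As $|B|\le kt$, \eqref{eq:params} shows that the sequence contributes at most $e\mu^h\tau_v^{t-h}$.

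Now sum over the entries one at a time. There are at most $m$ choices for a new entry, each with factor $\mu$, and at most $t$ choices for a repeated entry, each with factor $\tau_v$. The total is at most $e(m\mu+t\tau_v)^t$, and~\eqref{eq:params} finishes the proof.
\end{proof}

The next lemma is where $r\ge3$ matters. It requires only $R_u$, and nothing about the left-neighbors of $u'$.

\begin{lemma}\label{lem:overlap}
For all $u<u'$, we have $\Pr[R_u\text{ and }w(T_u\cap T_{u'})>\delta_u]\le e^{-L_u^3}$.
\end{lemma}

\begin{proof}
We bound $w(T_u\cap T_{u'})$ by a sum of at most three variables $Y$ as in Lemma~\ref{lem:moment}, applied at $u$, each with $mp_u^k\tau_u^j\le L_u^{-8}$. If $r=2$, then $T_u\cap T_{u'}=N_L(u)\cap N_L(u')$. The codegree assumption shows that one variable with $j=0$ suffices.

Suppose that $r\ge3$. Let $\mathcal F$ consist of those $f\in\cL(u)$ for which some $g\in\cL(u')$ has $\max g=\max f$. This $g$ is unique. Since $k\ge2$, we can fix a vertex $a_f\in g^-$. Then $a_f<u$ and
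\begin{equation}\label{eq:overlap}
w(T_u\cap T_{u'})\le\sum_{f\in\mathcal F}\one\{f^-\cup\{a_f\}\subseteq I\}\,w_{\max f}.
\end{equation}
The distinct edges $f\cup\{u\}$ and $g\cup\{u'\}$ share the vertex $\max f$, so $a_f\notin f$ by linearity. The vertices $a_f$ are distinct, because they lie in distinct members of $\cL(u')$.

Form a digraph on $\mathcal F$ with an arc from $f$ to $f'$ whenever $a_f\in f'$. It has no loops and its outdegrees are at most $1$, so its underlying graph is $3$-colorable. Within a color class, the sets $f$ and $\{a_f\}$ are pairwise disjoint. Thus the sum in~\eqref{eq:overlap} splits into three variables $Y$ with $j=1$. For each of them, $mp_u^k\tau_u\le\lambda_u\tau_u\le L_u^{-8}$.

In both cases, Lemma~\ref{lem:moment} and Markov's inequality bound the required probability by
\[3e\left(\frac{3L_u^{-8}}{\delta_u/3}\right)^{t_u}=3e\left(\frac9{L_u}\right)^{t_u}\le e^{-L_u^3}.\qedhere\]
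\end{proof}

Let $\mathcal G_v$ be the event that $R_v$ holds and $w(T_v)\le\lambda_v+1$.

\begin{lemma}\label{lem:good}
For every $v$, we have $\Pr[\mathcal G_v^c]\le d_v^{-2}$.
\end{lemma}

\begin{proof}
If $R_v$ fails, there are $u<u'$ in $N_L(v)$ with $w_u>0$ and $w(T_u\cap T_{u'})>\delta_v\ge\delta_u$. The inequality $w_u>0$ implies $R_u$. Since $L_u\ge L_v$, Lemma~\ref{lem:overlap} gives
\[\Pr[R_v^c]\le(kd_v)^2e^{-L_v^3}.\]
Next, $w(T_v)$ is the variable $Y$ of Lemma~\ref{lem:moment} for $j=0$ and the whole family $\cL(v)$. Here $mp_v^k\le\lambda_v$, so
\[\Pr[R_v\text{ and }w(T_v)>\lambda_v+1]\le e\left(\frac{\lambda_v+1/2}{\lambda_v+1}\right)^{t_v}\le e^{1-L_v^2/2}.\]
For $d_0$ large, these two bounds sum to at most $d_v^{-2}$.
\end{proof}

To finish, fix $v$ and let $T':=\{a\in T_v:w(T_v\cap[a-1])\le\lambda_v+1\}$. The event $a\in T'$ is determined by the steps before $a$. Hence
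\[M:=\prod_{a\in T'}\one\{a\notin I\}e^{w_a}\]
has expectation $1$. Also $M\le e^{\lambda_v+2}\le d_v$. On $\mathcal G_v$ we have $T'=T_v$ and $w_v=p_vM$. By Lemma~\ref{lem:good},
\[\E w_v\ge p_v\big(1-d_v\Pr[\mathcal G_v^c]\big)\ge(1-\tau_v)p_v.\]
Since $w_v\le\tau_v$, we conclude that
\[\Pr[v\in I]=\E[1-e^{-w_v}]\ge(1-\tau_v)^2p_v\ge\left(\frac{\lambda_v-\log L_v}{d_v}\right)^{1/k}=f_r(d_v).\]
This proves Proposition~\ref{prop:linear}.\qed

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:linear} and the construction of~\cite{DLMVY} determine the extremal fractional chromatic number of $d$-degenerate linear hypergraphs asymptotically for every $r\ge3$. For graphs, we have not determined the leading constants. In the $K_3$-free case, Theorem~\ref{thm:counter} and~\cite{KLW} place the constant in the interval $(1,\,2.85]$. Our argument is by contradiction, and we have not extracted a value of $c$ from it. For locally $r$-colorable graphs with $r$ large, Theorem~\ref{thm:local} leaves a factor of $2$.

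\begin{question}
What is the asymptotic value of $F(d,1)\log d/d$? What is the asymptotic value of $F(d,r)\log d/(d\log r)$ when $r\to\infty$ and $r=d^{o(1)}$?
\end{question}

Our control of overlaps in Section~\ref{sec:linear} replaces subsampling, and it may also be useful for ordinary coloring.

\begin{question}
For $r\ge3$, does every $r$-uniform linear hypergraph of maximum degree $\Delta$ have chromatic number at most $(1+o(1))\big((r-1)\frac\Delta{\log\Delta}\big)^{\frac1{r-1}}$?
\end{question}

\end{document}
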